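\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\def\itemn#1{\item[\hspace{0.6mm} {\rm (#1)}]}
\def\no{\noindent}
\def\step#1{\medskip\no{\em #1.}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\newtheorem{counter}[subsubsection]{$\!\!$}
\newenvironment{defi}{\begin{counter} \rm {\bf Definition.}}{\end{counter}}
\newenvironment{prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
\newenvironment{lemm}{\begin{counter} {\bf Lemma.}}{\end{counter}}
\newenvironment{theo}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{exam}{\begin{counter} \rm {\bf Example.}}{\end{counter}}
\newenvironment{noth}{\begin{counter} \rm}{\end{counter}}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{4mm}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
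\DeclareMathOperator{\GL}{GL}
\def\red{{\rm red}}
\def\cF{{\cal F}} \def\cG{{\cal G}} \def\cI{{\cal I}} \def\cO{{\cal O}}
\def\bA{{\mathbb A}} \def\bG{{\mathbb G}} \def\bZ{{\mathbb Z}}
\def\fm{{\mathfrak m}} \def\fn{{\mathfrak n}}
\def\tube#1{\mathopen{]}#1\mathclose{[}}

\begin{document}

\begin{center}
{\bf \Large Representability and structure of effective models}

\bigskip

{\em Claude. Autonomous unpublished manuscript}
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

Let $R$ be a discrete valuation ring with fraction field $K$, let $X$ be a
flat separated $R$-scheme locally of finite type, and let $G_K$ be an
algebraic group acting faithfully on $X_K$. The effective model is the
schematic closure of $G_K$ in the sheaf $\Aut_R(X)$. We give a necessary
and sufficient condition for it to be a scheme locally of finite type. For
pure $X$, the condition is that some model of finite type acts with finite
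kernel; this answers a question of Romagny. Representability can fail even
for a smooth curve. When $X$ is pure and of finite type, we determine the
effective model in all cases: it is the completion of a flat group scheme
of finite type along a subgroup of its special fibre, and it becomes
representable after adding a nowhere dense subset to the special fibre
of $X$.

\section{Introduction}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue
field $k$, and let $X$ be a flat separated $R$-scheme locally of finite
type. Suppose that a $K$-group scheme of finite type $G_K$ acts faithfully
on $X_K$. A model of $G_K$ acting on $X$ may have a large kernel on the
special fibre, and one would like to replace it by a model adapted to $X$.
There is a natural candidate, the schematic closure $F$ of $G_K$ in the
fppf sheaf $\Aut_R(X)$, in the sense of Raynaud \cite{Ra}. Following
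Romagny \cite{Ro}, we call it the {\em effective model}. Since $\Aut_R(X)$
is rarely representable when $X$ is not proper, the problem is to decide
whether $F$ is a scheme.

The main theorem of \cite{Ro} treats two cases. In the first, $X$ is pure
and a {\em proper} model $G$ acts with finite kernel on the special fibre.
In the second, $X$ is affine. Romagny suggests in \cite{Ro}, remark~4.3.7,
that properness of $G$ should be superfluous in the first case.

One might hope for more, namely that $F$ is representable whenever $X$ is
pure and of finite type and some model of finite type acts. This is false.
Let $X$ be the complement in $\bA^1_R$ of the origin of the special fibre,
with $\bG_{a,R}$ acting by $x\mapsto x+\pi t$, where $\pi$ is a
uniformizer. Then $F_k$ is the formal group $\hat\bG_a$
(example~\ref{ex_line}). In this article we find exactly when $F$ is
representable, and we show that for pure schemes of finite type every
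failure is of the kind just described.

Purity will be replaced by a weaker condition. We say that the action is
{\em formally faithful} if, over the completion of $R$, some closed
subscheme of $X$ that is finite and flat over the base has trivial pointwise
stabiliser in the generic group. This is automatic if $X$ is pure.

\bigskip

\no {\bf Theorem A.} {\em Let $X$ be flat, separated and locally of finite
type. The following conditions are equivalent.
\begin{trivlist}
\itemn{a} The effective model $F$ is a scheme locally of finite type over $R$.
\itemn{b} The action is formally faithful, and some flat model of $G_K$ of
finite type acts on $X$ with finite kernel on the special fibre.
\end{trivlist}
When they hold, $F$ is a flat separated group scheme, of finite type if
$X$ is.}

\bigskip

The implication (b)$\Rightarrow$(a) settles Romagny's question. The next
theorem describes $F$ without assuming that any model acts.

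\bigskip

\no {\bf Theorem B.} {\em Let $X$ be flat, separated and of finite type,
and assume that the action is formally faithful. There is an open immersion
of $X$ into a flat separated algebraic space $\tilde X$ of finite type over
$R$, with $\tilde X_K=X_K$ and $X_k$ schematically dense in $\tilde X_k$,
such that the following hold.
\begin{trivlist}
\itemn{i} The schematic closure of $G_K$ in $\Aut_R(\tilde X)$ is a flat
separated group scheme of finite type $\cG$, and
$\tilde X_k=\cG_k^0\cdot X_k$.
\itemn{ii} The sheaf $F$ is the stabiliser of $X$ in $\cG$. There is a
closed subset $H\subset\cG_k$, whose geometric points form a subgroup, such
that for every $R$-scheme $T$,
$$
F(T)=\{\,g\in\cG(T)\ ;\ g(T_k)\subset H \mbox{ set-theoretically}\,\}.
$$
\itemn{iii} The sheaf $F$ is a scheme if and only if $\dim H=\dim G_K$, if
and only if $\tilde X=X$. In this case $F=\cG$.
\end{trivlist}}

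\medskip

In many situations, no condition on the kernel has to be checked.

\bigskip

\no {\bf Corollary C.} {\em Assume that the action is formally faithful.
Then $F$ is a flat separated group scheme locally of finite type, and of
finite type if $X$ is, in each of the following cases.
\begin{trivlist}
\itemn{i} $X$ is of finite type, and either $X$ is proper over an affine
scheme or $X_k$ is proper.
\itemn{ii} $X$ is of finite type and $G_K$ is finite.
\itemn{iii} A flat separated model $G$ of finite type acts on $X$, and
$(G_{\bar k})^0_\red$ has trivial unipotent radical. This covers proper,
reductive and semi-abelian models. If $G$ is proper, so is $F$.
\end{trivlist}}

\medskip

In particular the kernel in \cite{Ro}, theorem~A(i) is always finite. None
of our results needs $X$ or $G_K$ to be reduced, or $R$ to be excellent. We
do not treat formal schemes or bases of higher dimension, and we do not
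claim that $\tilde X$ is always a scheme; it becomes one after an extension
of $R$.

Two ideas come from \cite{Ro}. The first is to approximate $F$ by the
closures of $G_K$ in the spaces $\Hom_R(Z,X)$, for $Z\subset X$ finite and
flat. The second is that a morphism extends once it extends on every such
$Z$. The difficulty is that the limit of these closures has no evident
finiteness property when $G$ is not proper. We prove that the system is
eventually constant near the unit. For Theorem~B this uses the flattening
theorem of Raynaud and Gruson \cite{GR}, together with a counting argument
in the spirit of the Baldwin--Saxl lemma \cite{BS}. The space $\tilde X$
is then built from translates of $X$, as in Weil's regularization theorem
\cite{We} (see also \cite{SGA3}, expos\'e~XVIII and \cite{Br}).

Later work on effective models has mostly concerned finite groups; see
\cite{To}, \cite{AR}, and \cite{LS} for bases of higher dimension. Flat
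affine models that are not of finite type are studied through N\'eron
blow-ups in \cite{WW}, \cite{DHS}. A related passage from subgroups of
algebraic groups over valued fields to group schemes is made by
model-theoretic means in \cite{HR}, \cite{Ha}. We do not use these results.

\subsection{Overview of the article}

Section~\ref{sec_ext} gathers criteria for extending morphisms from the
generic fibre. Section~\ref{sec_local} is the core of the article; its main
result is theorem~\ref{chart}, which produces a chart at the unit. In
section~\ref{sec_closure} we prove Theorem~A (subsection~\ref{sub_A}),
Theorem~B (subsection~\ref{sub_B}) and Corollary~C
(subsection~\ref{sub_C}), and we return to the affine case of \cite{Ro}.
Section~\ref{sec_ex} contains counter-examples, which show that the
finiteness assumptions cannot be dropped.

\subsection{Notations and conventions} \label{conventions}

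Unless otherwise stated, $X$ and $G_K$ are as in the first paragraph of the
introduction, and $d=\dim G_K$. Flatness and products are over $R$ by
default. A {\em model} is a flat $R$-group scheme $G$ with generic fibre
$G_K$. Its actions are assumed to extend that of $G_K$. We say that it acts
{\em with finite kernel} if only finitely many points of $G(\bar k)$ act
trivially on $X_{\bar k}$.

For a flat $R$-scheme $T$, let $E(T)$ be the group of those $h\in G_K(T_K)$
whose action extends to a $T$-automorphism of $X_T$. By definition
(\cite{Ro}, 4.1.1), $F$ is the smallest fppf subsheaf of $\Aut_R(X)$
containing all the $E(T)$. It is a subgroup with generic fibre $G_K$, and
its formation commutes with extensions of discrete valuation rings. A flat
algebraic space $\Phi\subset\Aut_R(X)$ with generic fibre $G_K$ is contained
in $F$. Hence it equals $F$ as soon as it contains all the $E(T)$.

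If $R$ is complete, $\bar R$ denotes its integral closure in an algebraic
closure $\bar K$. A {\em finite extension} $R'$ is the integral closure in
a finite subextension $K'$. Numbers in \cite{Ro} refer to the arXiv version.

\section{Complements on the extension of morphisms} \label{sec_ext}

\subsection{Domains of definition} \label{sub_dom}

Let $Y\to T$ be a morphism of $R$-schemes, separated and locally of finite
presentation. Let $V$ be a $T$-scheme flat over $R$, and $f:V_K\to Y$ a
$T$-morphism. We say that $f$ is {\em defined at} $v\in V$ if it extends to
a neighbourhood of $v$. Extensions are unique, so we denote them by $f$
again, and identities between them can be checked on generic fibres.

\begin{lemm} \label{domain}
Let $u:V'\to V$ be flat and $v'\in V'$. Then $f$ is defined at $u(v')$ if
and only if $f\circ u$ is defined at $v'$.
\end{lemm}

\begin{proo}
Suppose that $f\circ u$ is defined at $v'$. Put $A=\cO_{V,u(v')}$ and
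$A'=\cO_{V',v'}$. The two pullbacks of $\Spec(A')\to Y$ to the flat ring
$A'\otimes_AA'$ agree on the generic fibre, hence agree. Faithfully flat
descent gives $\Spec(A)\to Y$. By finite presentation, this spreads out to
an extension of $f$ near $u(v')$. The converse is clear.
\end{proo}

A separated \'etale morphism which is a monomorphism over a dense open
subset of its target is an open immersion. Indeed, the complement of its
diagonal is \'etale over the target and misses that open subset, so it is
empty.

Now assume that $T$ is flat and that $V\to T$ is flat, separated and
locally of finite presentation. For a $T_K$-automorphism $h$ of $V_K$, let
$U(h)\subset V$ be the open set where $h$ is defined and \'etale. By the
preceding remark, $h$ induces an isomorphism $U(h)\to U(h^{-1})$. We have
$U(h_1)\cap h_1^{-1}U(h_2)\subset U(h_2h_1)$, and the formation of $U(h)$
commutes with flat base change. We apply this in particular to $V=X_T$ and
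$h\in G_K(T_K)$.

\begin{defi}
Let $T$ be flat and $t\in T_k$. An element $h\in G_K(T_K)$ is {\em trivial
at $t$} if its action is defined at all points of the fibre $X_t$ and
induces the identity of $X_t$.
\end{defi}

In this case $X_t\subset U(h)$, by the fibrewise criterion for \'etaleness
(\cite{EGA}~IV.17.8.2). So the elements trivial at $t$ form a group, which
is normalised by $E(T)$.

\subsection{Finite flat subschemes and formal faithfulness}

In the next two lemmas $R$ is complete. We write $\cF(X)$ for the set of
closed subschemes of $X$ that are finite and flat over $R$. The schematic
image in $X$ of any finite flat $R$-scheme belongs to $\cF(X)$. In
particular $\cF(X)$ is filtering.

\begin{lemm} \label{chevalley}
Let $V$ be flat and locally of finite type, $v$ a closed point of $V_k$,
and $A=\hat\cO_{V,v}$. Let $\cI$ be the set of ideals $I\subset A$ such that
$A/I$ is finite and flat over $R$.
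\begin{trivlist}
\itemn{1} The maximal ideals of $A_K$ have residue fields finite over $K$,
and $\bigcap_{I\in\cI}IA_K=0$.
\itemn{2} Each power of the maximal ideal $\fm$ of $A$ contains some
$I\in\cI$. Hence $A=\varprojlim A/I$.
\itemn{3} If $V^*\subset V_K$ is a dense open subset, there are a finite
extension $R'$ and a point of $V(R')$ passing through $v$ with generic point
in $V^*$.
\end{trivlist}
\end{lemm}

\begin{proo}
(1) Let $\fn\subset A_K$ be maximal. The noetherian local domain
$A/(A\cap\fn)$ becomes a field when $\pi$ is inverted, so it has dimension
one. Thus each $A/(A\cap\fn^j)$ has finite length modulo $\pi$, and is finite
and flat over $R$. Krull's intersection theorem gives the last claim.

\no (2) This is Chevalley's argument. The set $\cI$ is stable under finite
intersections, so among the images of its members in $A/\fm^n$ there is a
smallest one $J_n$. The maps $J_{n+1}\to J_n$ are surjective, and
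$\varprojlim J_n\subset\bigcap I=0$. Hence all $J_n$ vanish.

\no (3) The preimage of $V^*$ in $\Spec(A_K)$ is nonempty by flatness. It
contains a closed point because $A_K$ is Jacobson (\cite{EGA}~IV.10.5.7).
Now use (1).
\end{proo}

By (2), every finite closed subscheme of $X_k$ is contained in some
$Z\in\cF(X)$. The following is a local form of \cite{Ro}, theorem~B.

\begin{lemm} \label{extension}
Assume that $k$ is algebraically closed. Let $S$ be flat and locally of
finite type, $s\in S(k)$ and $h\in G_K(S_K)$. Suppose that for each
$Z\in\cF(X)$, the morphism $(S\times Z)_K\to X$ given by $h$ is defined
along $\{s\}\times Z_k$ and induces the inclusion of $Z_k$. Then $h$ is
trivial at $s$.
\end{lemm}

\begin{proo}
Let $x\in X(k)$ and $A=\hat\cO_{S\times X,(s,x)}$. For $I\in\cI$, the map
$\Spec(A/I)\to S\times X$ factors through some $S\times Z$. Hence $h$ gives
compatible local homomorphisms $\cO_{X,x}\to A/I$. Their limit is a
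morphism $\Spec(A)\to X$, which agrees with $h$ on $\Spec(A_K)$
by~\ref{chevalley}(1). By lemma~\ref{domain}, $h$ is defined at $(s,x)$.
Therefore it is defined along $X_s$. The resulting endomorphism of $X_k$ is
the identity on all finite subschemes, so it is the identity.
\end{proo}

Recall that the action is formally faithful if for some
$Z\in\cF(X_{\hat R})$, the subgroup scheme of $G_{\hat K}$ fixing
$Z_{\hat K}$ pointwise is trivial. This property is inherited by extensions
of $\hat R$. Recall also that $X$ is pure if, over the henselization of
$R$, the closure of each associated point of the generic fibre meets the
special fibre. For pure $X$, the next result is essentially \cite{Ro},
lemma~4.2.3.

\begin{prop} \label{formal}
Let $R$ be arbitrary. If $X$ is pure, or if $F$ is a subfunctor of a
scheme, then the action is formally faithful.
\end{prop}

\begin{proo}
Both assumptions pass to $\hat R$. For purity, this holds because the
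fraction field of the henselization is separably closed in $\hat K$, so that
each associated point has a single associated point above it. So let $R$ be
complete. Since $G_K$ is noetherian, there is a smallest group $M$ among the
pointwise stabilisers of the $Z_K$. It suffices to show that each
$h\in M(B_K)$, with $B$ finite and flat over $R$, equals $1$.

Apply~\ref{chevalley}(1) at the closed points of the special fibre of
$X_B$. It shows that $h$ is the identity on the generic fibre of an open
neighbourhood $V$ of this special fibre. If $X$ is pure, $V$ contains all
associated points of $X_{B_K}$, so $h=1$ by faithfulness. In any case
$h\in E(B)$, and its image in $F(B/\pi^n)$ is $1$ for all $n$. If $F$ is a
subfunctor of a scheme, this also forces $h=1$.
\end{proo}

\section{Constructing a chart at the unit} \label{sec_local}

In this section $R$ is complete, $k$ is algebraically closed, and the action
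is formally faithful. The letter $Z$ denotes a member of $\cF(X)$ with
trivial pointwise stabiliser. Such members are cofinal.

\subsection{Orbit closures in $\Hom_R(Z,X)$} \label{sub_orbit}

The functor $\Hom_R(Z,X)$ is a separated algebraic space locally of finite
type (\cite{Ol}, theorem~1.5). Let $Z_i$ be the connected components of $Z$.
For affine opens $V_i\subset X$, the products $\prod\Hom_R(Z_i,V_i)$ are
open affine subschemes, and they cover the special fibre. So this fibre is
of finite type if $X$ is. Similarly, the geometric generic fibre is a scheme.

The orbit map $G_K\to\Hom_R(Z,X)$ of the inclusion $Z\subset X$ is an
immersion, since the stabiliser is trivial. Let $Y_Z$ be its schematic
closure. This space is flat, and $Y_{Z,k}$ has pure dimension $d$. The
boundary $\partial_Z=Y_{Z,K}\setminus G_K$ is $G_K$-stable, and its closure
$\bar\partial_Z$ has special fibre of dimension $<d$. We set
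$$
S_Z=Y_Z\setminus\bar\partial_Z .
$$
This is a flat separated scheme with generic fibre $G_K$. We write
$\gamma\in G_K(S_{Z,K})$ for the tautological element, and $y_Z\in Y_Z(k)$
for the inclusion of $Z_k$. These constructions commute with extensions
of $R$.

\begin{lemm} \label{universal}
Let $T$ be flat and let $h\in G_K(T_K)$ be trivial at $t\in T_k$. Then
$h:T_K\to Y_Z$ is defined at $t$ and maps $t$ to $y_Z$.
\end{lemm}

\begin{proo}
Since $Z$ is finite, the action of $h$ is defined on $T_1\times Z$ for some
neighbourhood $T_1$ of $t$. The resulting morphism $T_1\to\Hom_R(Z,X)$
factors through $Y_Z$ by flatness.
\end{proo}

\subsection{Quasi-finite families}

Let $Q$ be a separated $R$-scheme of finite type containing $G_K$ as a
schematically dense open subscheme. It is flat, and $Q_k$ has pure dimension
$d$. Let $q\in Q(k)$. Suppose that the action $G_K\times X\to X$ extends to
a neighbourhood of $\{q\}\times X_k$ in $Q\times X$ and induces the identity
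on this fibre. As above, restriction to $Z$ gives a morphism $\phi_Z$ from a
neighbourhood of $G_K\cup\{q\}$ to $Y_Z$.

\begin{defi}
Such a pair $(Q,q)$ is a {\em quasi-finite family} if $\phi_Z$ is
quasi-finite at $q$ for some $Z$. The same then holds for all larger $Z$.
\end{defi}

\begin{lemm} \label{family_G}
If a model $G$ of finite type acts with finite kernel, a quasi-finite family
exists.
\end{lemm}

\begin{proo}
Let $q$ be the unit of $G_k$, and $Q$ the union of $G_K$ and an affine
neighbourhood of $q$; it is separated. The stabilisers of the points $y_Z$
in $G(k)$ form a decreasing filtering family of closed subgroups. Their
intersection is the kernel of the action on $X_k$. So one of them is finite.
\end{proo}

\begin{prop} \label{family_X}
If $X$ is of finite type, a quasi-finite family exists.
\end{prop}

\begin{proo}
We use the flattening theorem (\cite{GR}, I.5.2.2). It states that a
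morphism of finite type to a noetherian scheme, flat over an open subset,
has flat strict transform under some blowing-up with centre outside that
subset.

\step{First step: flattening the graph}
Choose a proper $R$-scheme $P$ containing $G_K$ as a schematically dense
open subscheme. Let $\Gamma\subset P\times X\times X$ be the schematic
closure of the graph of the action. After blowing up outside $G_K$, we may
assume that $\Gamma$ is flat over $P$.

Let $\Gamma^\circ\subset\Gamma$ be the open set where both projections to
$P\times X$ are \'etale. By the fibrewise criterion, its formation commutes
with base change on $P$. Both projections are open immersions on
$\Gamma^\circ$, by~\ref{sub_dom}. Let $U\subset P\times X$ be the image of
the first. The action extends to a morphism $g:U\to X$, and over $U$ the
scheme $\Gamma$ is the graph of $g$.

For $p\in P(k)$, put $W_p=X_k\setminus U_p$. The number of irreducible
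components of $W_p$ is bounded by a constant $\nu$ (\cite{EGA}~IV.9.7.9).
Each $p\in P(k)$ is the specialisation of some
$a\in G_K(\bar K)\subset P(\bar R)$, by~\ref{chevalley}(3). The pullback
$\Gamma_a$ is flat, so it is the closure of the graph of $a$. It follows that
\begin{equation} \label{eq_W}
U(a)=U_a, \qquad\mbox{and hence}\qquad X_k\setminus U(a)=W_p .
\end{equation}

Let $C$ be the set of $p\in P_k$ such that $\Gamma_p$ is the diagonal, that
is, $U_p=X_p$ and $g_p$ is the identity. It is constructible and contains
the specialisation of $1$. It is also closed. Indeed, over its reduced
closure, $\Gamma$ and the diagonal are flat closed subschemes with the same
generic fibres, so they coincide.

The set $P_Z$ of points $p$ with $\{p\}\times Z\subset U$ is an open
neighbourhood of $G_K\cup C$, and $g$ defines $\phi_Z:P_Z\to Y_Z$. Let
$L_Z=\phi_Z^{-1}(y_Z)$. These sets contain $C$ and decrease as $Z$ grows.
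Fix $Z$ such that the closure $L$ of $L_Z$ in $P_k$ is minimal.

\step{Second step: $C$ is open in $L$}
Otherwise, some irreducible component $L'$ of $L$ meets $C$ and is not
contained in $C$.

Let $\zeta\subset X_k$ be a finite closed subscheme, and choose $Z'$
containing $Z$ and $\zeta$. By minimality, $L_{Z'}$ contains a dense open
subset of $L'$. So $g_p$ restricts to the inclusion on $\zeta$ for general
$p\in L'$. This is a closed condition on the open set of $p\in L'$ with
$\zeta\subset U_p$, so it holds on that whole set. Therefore $g_p$ is the
inclusion of $U_p$ for all $p\in L'(k)$. In particular $W_p\ne\emptyset$ for
$p\in (L'\setminus C)(k)$.

For each $x\in X(k)$, the open set $\{p\in L'\,;\,x\in U_p\}$ contains
$L'\cap C$, so it is dense in $L'$. Hence we can choose inductively points
$p_1,p_2,\dots$ in $(L'\setminus C)(k)$ such that $W_{p_n}$ contains no
irreducible component of $X_k$, nor of any $W_{p_i}$ with $i<n$. Passing to
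a subsequence, we assume that all $W_{p_i}$ have the same dimension $m$. Let
$w_i$ be the generic point of an $m$-dimensional component of $W_{p_i}$.
Then $w_i\notin W_{p_j}$ for $j\ne i$. For $j>i$ this holds by construction.
For $j<i$, the point $w_i$ would otherwise be a generic point of $W_{p_j}$
lying in $W_{p_i}$.

Lift $p_i$ to $a_i\in G_K(\bar K)$. Let $n=\nu+1$, $b=a_1\cdots a_n$ and
$W=X_k\setminus U(b)$. The dense open subset $\bigcap_{i\le n}U_{p_i}$ of
$X_k$ lies in $U(b)$, and $b$ is the identity on it. So
$W\subset\bigcup_{i\le n}W_{p_i}$, and $b$ fixes every point of
$X_k\setminus W$. Suppose that $w_i\notin W$ for some $i\le n$. Then in
$$
a_i=(a_1\cdots a_{i-1})^{-1}\,b\,(a_{i+1}\cdots a_n)^{-1}
$$
each of the three factors is defined and \'etale at $w_i$, and fixes it.
Thus $w_i\in U(a_i)$, contrary to~(\ref{eq_W}). So $w_1,\dots,w_n$ lie in
$W$. They are distinct generic points of $W$, since $\dim W\le m$. But
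by~(\ref{eq_W}) applied to $b$, the set $W$ has at most $\nu$ components.
This is a contradiction.

\step{Third step: contracting $C$}
Let $Y\subset Y_Z$ be an open subscheme of finite type containing $G_K$ and
$y_Z$. Put $P_1=\phi_Z^{-1}(Y)$, and let $P'\subset P\times Y$ be the
schematic closure of the graph of $P_1\to Y$. Then $P_1$ is open in $P'$,
and $P'\to Y$ is proper and an isomorphism over $G_K$. The set $C$ is open
in the fibre over $y_Z$ by the second step. It is closed in this fibre
because it is proper over $k$. Let
$$
P'\stackrel{\psi}{\longrightarrow}Q\longrightarrow Y
$$
be the Stein factorisation. A connected component of $C$ is then the fibre
of $\psi$ over some $q\in Q(k)$.

Let $x\in X(k)$ and let $V$ be an affine neighbourhood of $x$. The morphism
$g$ maps $\psi^{-1}(q)\times\{x\}$ to $x$. By properness, there is a
neighbourhood $\Omega$ of $(q,x)$ such that $g$ maps
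$(\psi\times1)^{-1}(\Omega)$ into $V$. Since $X$ is flat, we have
$(\psi\times1)_*\cO_{P'\times X}=\cO_{Q\times X}$, so this morphism factors
through $\Omega$. Thus the action extends near $\{q\}\times X_k$, and it is
the identity on this fibre. As $Q\to Y$ is finite, $(Q,q)$ is a quasi-finite
family.
\end{proo}

\subsection{Stabilisation of the orbit closures}

\begin{theo} \label{chart}
Assume that a quasi-finite family exists. Then for all large enough $Z$, the
point $y_Z$ lies in $S_Z$, and $\gamma$ is trivial at $y_Z$.
\end{theo}

\begin{proo}
Let $(Q,q)$ be the family, with $\phi_{Z_0}$ quasi-finite at $q$. We only
consider $Z\supset Z_0$. Let $R'$ be a finite extension and let
$b\in Y_Z(R')$ pass through $y_Z$. Composing $b:Z_{R'}\to X$ with the action
gives a morphism
$$
\phi_b:u\mapsto u\circ b
$$
from a neighbourhood of $q$ in $Q_{R'}$ to $Y_Z$. It agrees with $\phi_Z$ on
$Q_{R'}\otimes_{R'}k=Q_k$, so it is quasi-finite at $q$.

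\step{First step: the boundary}
If $y_Z\in\bar\partial_Z$, we can choose $b$ with generic point in
$\partial_Z$. Since $\partial_Z$ is $G_K$-stable, $\phi_b$ then maps into
$\bar\partial_Z$. This is impossible, because $Q_k$ has dimension $d$ at $q$
while the special fibre of $\bar\partial_Z$ has dimension $<d$. So
$y_Z\in S_Z$. Replace $Q$ by $\phi_{Z_0}^{-1}(S_{Z_0})$. The separated
morphism $Q_K\to G_K$ has a schematically dense section, so now $Q_K=G_K$.

\step{Second step: the points near the unit}
Let $\tube{q}$ and $\tube{y_Z}$ be the sets of points of $G_K(\bar K)$ that
extend to $\bar R$-points of $Q$ through $q$, and of $S_Z$ through $y_Z$,
respectively. Let $E^+\subset G_K(\bar K)$ be the subgroup of elements
trivial at the closed point of $\Spec(\bar R)$. We have $\tube{q}\subset E^+$.
The sets $\tube{y_Z}$ decrease with $Z$, and they are stable under left
multiplication by $E^+$. Their intersection is $E^+$, by
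lemmas~\ref{universal} and~\ref{extension}, the latter applied to
$S=\Spec(R')$.

Choose $f_1,\dots,f_d$ in the local ring of $S_{Z_0}$ at $y_{Z_0}$, lifting
a system of parameters of the special fibre. Their common zeros in
$\tube{y_{Z_0}}$ form a finite set $\Sigma$, since the quotient of the
completed local ring by the $f_i$ is finite over $R$. We claim:
\begin{equation} \label{eq_slice}
\mbox{for each $a\in\tube{y_{Z_0}}$, there is $u\in\tube{q}$ with
$ua\in\Sigma$.}
\end{equation}
Indeed, let $a$ be defined over $R'$. The ring
$\hat\cO_{Q_{R'},q}/(\phi_a^*f_1,\dots,\phi_a^*f_d)$ has dimension at least
$1$. Its special fibre is artinian because $\phi_a$ is quasi-finite at $q$.
So it is finite over $R'$ and not torsion. It therefore has an
$R'$-homomorphism to $\bar R$, which is the required point $u$.

Put $\Sigma^+=\Sigma\cap E^+$. Since $\Sigma$ is finite, there is $Z_1$ such
that $\Sigma\cap\tube{y_{Z_1}}=\Sigma^+$. Let $Z\supset Z_1$. Applying
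(\ref{eq_slice}) to $a\in\tube{y_Z}$ gives $ua\in\Sigma^+$, so $a\in E^+$.
Applying it next to $a^{-1}$, we obtain
\begin{equation} \label{eq_cosets}
\tube{y_Z}=E^+=\bigcup_{c\in\Sigma^+}c^{-1}\cdot\tube{q}\ .
\end{equation}

\step{Third step: the local rings}
Let $R'$ be a finite extension over which all $c\in\Sigma^+$ are defined.
Put $A=\hat\cO_{Q_{R'},q}$, and let $A_Z$ be the completed local ring of
$S_Z$ at $y_Z$, for $Z\supset Z_1$. By lemma~\ref{universal}, the map
$u\mapsto c^{-1}u$ extends to a morphism $\theta_c$ from a neighbourhood
$Q'$ of $q$ in $Q_{R'}$ to $S_Z$. It agrees with $\phi_Z$ on the special
fibre, so we may take it to be quasi-finite. We obtain finite homomorphisms,
compatible as $Z$ varies,
$$
(\theta_c^*)_c:A_Z\longrightarrow B:=\prod_{c\in\Sigma^+}A .
$$

They are injective. Indeed, since $A_Z$ is complete, $\Spec(A)$ is an open
subscheme of $Q'\times_{S_Z}\Spec(A_Z)$ (\cite{EGA}~IV.18.5.11). The generic
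fibre of $\theta_c$ is a translation followed by the projection
$G_{K'}\to G_K$, so it is flat. Hence $B_K$ is flat over $(A_Z)_K$. Every
maximal ideal of $(A_Z)_K$ comes from a point of $\tube{y_Z}$,
by~\ref{chevalley}(1). By~(\ref{eq_cosets}) it lies in the image of
$\Spec(B_K)$. So $B_K$ is faithfully flat over $(A_Z)_K$, and injectivity
follows.

Thus the $A_Z$ form an increasing filtering family of submodules of the
finite $A_{Z_1}$-module $B$. This family is eventually constant.

\step{Fourth step: conclusion}
For $Z$ large and any $Z'\supset Z$, the restriction map $Y_{Z'}\to Y_Z$ is
\'etale at $y_{Z'}$. It is the identity on $G_K$, so by~\ref{sub_dom} it is
an open immersion near $y_{Z'}$. Consequently the morphism
$(S_Z\times Z')_K\to X$ given by $\gamma$ is defined along
$\{y_Z\}\times Z'_k$, where it is the inclusion. Lemma~\ref{extension} shows
that $\gamma$ is trivial at $y_Z$.
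\end{proo}

\section{Schematic closures inside $\Aut$ functors} \label{sec_closure}

We first pass from the chart of theorem~\ref{chart} to a global statement,
and explain how to descend to an arbitrary $R$. The main theorems follow.

\subsection{Translations and descent}

\begin{lemm} \label{translate}
Let $R$ and $Z$ be as in section~\ref{sec_local}. Let $\Phi\subset S_Z$ be
the set of points $s$ such that the actions of $\gamma$ and $\gamma^{-1}$
are defined at all points of $X_s$.
\begin{trivlist}
\itemn{1} For $T$ flat and $h\in E(T)$, left translation by $h$ extends to a
$T$-automorphism $\lambda_h$ of $S_Z\times T$, which preserves the preimage
of $\Phi$.
\itemn{2} If the interior $\Phi^\circ$ of $\Phi$ contains $y_Z$, then
$\Phi^\circ$ represents $F$.
\end{trivlist}
\end{lemm}

\begin{proo}
(1) Composition with $h$ is an automorphism of $\Hom_R(Z,X)\times T$, which
restricts to left translation on $G_K\times T$. Since $T$ is flat,
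$Y_Z\times T$ is the schematic closure of $G_K\times T$, and
$\bar\partial_Z\times T$ is the closure of $\partial_Z\times T$. So both are
preserved, and we get $\lambda_h$. We have $\lambda_h^*\gamma=h\gamma$, and
$h$ is an automorphism of $X_T$. The last claim follows from
lemma~\ref{domain}, applied to the projection
$S_Z\times T\times X\to S_Z\times X$.

\no (2) The element $\gamma$ defines a morphism $\Phi^\circ\to\Aut_R(X)$. It
is a monomorphism, because its composite with restriction to $Z$ is the
immersion of $\Phi^\circ$ in $\Hom_R(Z,X)$. The open set $\Phi^\circ$
contains $G_K$ and the unit section.

Let $h\in E(T)$, and let $\Omega$ be the image in $S_{Z,k}$ of the special
fibre of $\lambda_h(\Phi^\circ\times T)$. It is open, as any morphism to
$\Spec(k)$ is universally open. It is contained in $\Phi$ by (1). So the
open set $G_K\cup\Omega$ lies in $\Phi^\circ$. Applying $\lambda_h$ to the
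unit section now gives a morphism $T\to\Phi^\circ$ extending $h$. We
conclude by~\ref{conventions}.
\end{proo}

We use three standard facts. Descent of algebraic spaces along fppf covers
is effective, and quasi-separated algebraic spaces are fpqc sheaves
(\cite{LMB}, 10.4.2 and A.4). A separated group algebraic space locally of
finite type over a discrete valuation ring is a scheme (\cite{An},
th\'eor\`eme~4.B).

\begin{lemm} \label{descent}
Let $R\to R'$ be an extension of discrete valuation rings.
\begin{trivlist}
\itemn{1} Let $V'$ be a separated $R'$-scheme locally of finite type, with a
descent datum to $R$. If $V'$ is covered by quasi-compact opens stable under
this datum, it descends to an algebraic space over $R$.
\itemn{2} Allow $X$ to be an algebraic space. If $F_{R'}$, with its
canonical descent datum, is a flat scheme as in {\rm (1)}, then $F$ is a flat
separated group scheme locally of finite type.
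\end{trivlist}
\end{lemm}

\begin{proo}
(1) We may assume $V'$ quasi-compact. The ring $R'$ is the filtering union
of its finitely generated $R$-subalgebras. These are torsion-free and $\pi$
is not invertible in them, so they are fppf covers of $R$. The scheme $V'$
and its descent datum come from one of them (\cite{EGA}~IV.8.8.2).

\no (2) Let $\Phi$ be the descended space; it is flat and separated. By fpqc
descent, it is the subfunctor of $\Aut_R(X)$ of points that lie in $F$ after
base change to $R'$. So it contains $F$ and has generic fibre $G_K$. Hence
$\Phi=F$ by~\ref{conventions}. It is a scheme by Anantharaman's theorem.
\end{proo}

\subsection{Representability of effective models} \label{sub_A}

\begin{noth} {\bf Proof of Theorem A.}
Assume (a). The action is formally faithful by proposition~\ref{formal}.
Each morphism from a flat scheme to $F$ factors through the schematic
closure of $F_K$ in $F$. By minimality of $F$, it follows that $F$ is flat.
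The open subgroup $G_K\cup F_k^0$ is a model of finite type acting
faithfully. This proves (b).

Assume (b), and let $G$ be the given model. Suppose first that $R$ is
complete and $k$ algebraically closed. By lemma~\ref{family_G} and
theorem~\ref{chart}, we can choose $Z$ such that $y_Z\in\Phi$, in the
notation of lemma~\ref{translate}. We take $Z$ so large that the stabiliser
of $y_Z$ in $G_k$ is finite. By~\ref{translate}(1) with $T=G$, the orbit
$G_k\cdot y_Z$ lies in $\Phi$. This orbit has dimension $d=\dim S_{Z,k}$. It
therefore contains a nonempty open subset of $S_{Z,k}$, and by homogeneity
it is open in $S_{Z,k}$. So $y_Z\in\Phi^\circ$. By~\ref{translate}(2), $F$
is an open subscheme of $S_Z$. It is of finite type if $X$ is,
by~\ref{sub_orbit}.

In general, choose a complete extension $R'$ of $\hat R$ with residue field
$\bar k$. Then $F_{R'}$ is an open subscheme of $S_Z$ for some
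$Z\in\cF(X_{R'})$. Let $\Xi\subset X_k$ be the image of $Z_{\bar k}$, a
finite set of closed points. For a quasi-compact open $V\subset X$, the
condition $h(\Xi\times_kT_k)\subset V_T$ on $h\in F(T)$ defines an open
subfunctor of $F$. Over $R'$ it is quasi-compact, since its generic fibre is
$G_{K'}$ and its special fibre is a subscheme of
$\Hom_{\bar k}(Z_{\bar k},V_{\bar k})$. These subfunctors cover $F_{R'}$, so
lemma~\ref{descent}(2) applies. \hfill$\square$
\end{noth}

\subsection{Structure of effective models} \label{sub_B}

\begin{prop} \label{regularise}
Let $R$ be complete, $k$ algebraically closed, $X$ of finite type and the
action formally faithful. After a finite extension of $R$, there exist $Z$
as in theorem~\ref{chart}, an open neighbourhood $S$ of $G_K\cup\{y_Z\}$ in
$S_Z$ with $S_k$ irreducible, and an open immersion of $X$ into a flat
separated $R$-scheme of finite type $\tilde X$, such that:
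\begin{trivlist}
\itemn{1} $\tilde X_K=X_K$, and $X_k$ is schematically dense in $\tilde X_k$;
\itemn{2} $\gamma$ extends to an $S$-automorphism of $S\times\tilde X$;
\itemn{3} the flat morphism $\mu:S\times X\to\tilde X$,
$(s,x)\mapsto s^{-1}x$, is surjective.
\end{trivlist}
\end{prop}

\begin{proo}
Take $Z$ as in theorem~\ref{chart}, which applies by
proposition~\ref{family_X}. Put $y=y_Z$ and $S_1=S_Z$.

\step{First step: the local group law}
The tautological element is trivial at $y$. By lemma~\ref{universal},
inversion is defined at $y$ and multiplication is defined at $(y,y)$, both
with value $y$. Hence the maps $(s,s')\mapsto(s,ss')$ and
$(s,s')\mapsto(ss',s')$ are open immersions on a neighbourhood $\Omega$ of
$(y,y)$ in $S_1\times S_1$.

If $s\in S_1(k)$ and $(s,y)\in\Omega$, the first map identifies the local
rings of $S_{1,k}$ at $y$ and at $sy=s$. Some such $s$ lies on a single
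irreducible component, hence so does $y$. Removing the other components and
shrinking $\Omega$, we assume that $S_{1,k}$ is irreducible. Let $\eta$ be
its generic point. Let $S_2\subset S_1$ be the open set formed by $G_K$ and
the points $s\in S_{1,k}$ with $(y,s)\in\Omega$.

We now work over $\bar R$. For $a\in G_K(\bar K)$, let $\rho_a$ be right
translation by $a$ on the generic fibre of $S_{1,\bar R}$. Put
$$
\Lambda=\{\,a\in G_K(\bar K)\ ;\ \eta\in U(\rho_a)\,\}.
$$
An open immersion fixes $\eta$, so $\Lambda$ is a subgroup. It contains
$S_2(\bar R)$, by the second of the two maps above.

\step{Second step: glueing translates}
For $a\in\Lambda$ take a copy $aX$ of $X_{\bar R}$. Glue $aX$ to $bX$ along
the isomorphism $b^{-1}a:U(b^{-1}a)\to U(a^{-1}b)$. The cocycle condition
holds by~\ref{sub_dom}. We obtain a flat $\bar R$-scheme $\tilde X$, locally
of finite presentation, with an action of $\Lambda$. It contains $1X$, which
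we denote by $X$, and it has the same generic fibre.

Let $z=ax$ be a $k$-point of $\tilde X$. The points $s\in S_{2,k}$ such that
$s\in U(\rho_a)$ and $(\rho_a(s),x)\in U(\gamma)$ form an open set $S(z)$.
It is nonempty, because $(y,x)\in U(\gamma)$ and $S_{1,k}$ is irreducible.
It has two properties.
\begin{trivlist}
\itemn{$\alpha$} The map $(s,z)\mapsto sz=(sa)x$, with values in $X$, is
defined at each point of $S(z)\times\{z\}$.
\itemn{$\beta$} If $b\in S_2(\bar R)$ specialises into $S(z)$, then
$x\in U(ba)$, that is, $bz\in X$.
\end{trivlist}
By ($\beta$), any finite set of $k$-points of $\tilde X$ lies in one
translate $b^{-1}X$. Therefore the opens $aX\times_{\bar R}aX$ cover
$\tilde X\times_{\bar R}\tilde X$, and $\tilde X$ is separated.

\step{Third step: the action}
Let $s_0\in S_2(k)$ and $z\in\tilde X(k)$. Right multiplication by $s_0$ is
an open immersion on a nonempty open subset of $S_{1,k}$. So there is
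$b\in S_2(\bar R)$ with specialisation $b_k$ such that $(b_k,s_0)\in\Omega$
and $b_ks_0\in S(z)$. By ($\alpha$), the formula $sz=b^{-1}((bs)z)$ shows
that the action on $\tilde X$ is defined at $(s_0,z)$. Hence it is defined
on all of $S_{2,\bar R}\times_{\bar R}\tilde X$. Let $S\subset S_2$ be the
open set where inversion is defined with values in $S_2$. Then (2) holds.

The morphism $\mu$ is flat and locally of finite presentation, hence open.
Its image contains the generic fibre and, by ($\alpha$), all $k$-points.
This proves (3), and shows that $\tilde X$ is quasi-compact.

Choose a $k$-point in the closure of each of the finitely many associated
points of $\tilde X_k$. Some translate $b^{-1}X$ contains these $k$-points,
hence all associated points. Since $b$ permutes the associated points, $X$
contains them too. This proves (1).

Finally, $\tilde X$ is a union of finitely many $aX$, so it is defined over
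a finite extension of $R$. The stated properties descend to this extension,
by faithful flatness and lemma~\ref{domain}.
\end{proo}

\begin{noth} {\bf Proof of Theorem B.}
Choose an extension $R'$ of $\hat R$ over which we have the data $Z$, $S$,
$\mu$ of proposition~\ref{regularise}. Write $\tilde X'$ for the scheme that
it provides.

\step{First step: automorphisms of $X$ extend}
Let $T$ be a flat $R$-scheme with two $R$-morphisms
$\tau_1,\tau_2:T\to\Spec(R')$. These are automatically flat. Use the index
$i$ for pullback along $\tau_i$. We claim that each $h\in E(T)$ extends to
an isomorphism $\tilde X'_1\to\tilde X'_2$.

The element $h\gamma h^{-1}$ on $S_1$ is trivial at all points of the
special fibre of the unit section. By lemma~\ref{universal}, conjugation by
$h$ defines a morphism $c:S_{12}\to S_2$ on an open neighbourhood
$S_{12}\subset S_1$ of the unit section. The flat morphism
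$\mu_1:S_{12}\times_TX_T\to\tilde X'_1$ is still surjective. Over $T_K$ this
is clear from the unit section. Over $T_k$, a fibre of $\mu_1$ is an
intersection of two nonempty open subsets of a geometrically irreducible
scheme. Now the identity
$$
h(\mu_1(s,x))=\mu_2(c(s),hx)
$$
and lemma~\ref{domain} show that $h$ is defined everywhere on $\tilde X'_1$.
The same holds for $h^{-1}$, which proves the claim.

\step{Second step: proof of {\rm (i)}}
Take $T=\Spec(R'\otimes_RR')$ and $h=1$. We get a descent datum on
$\tilde X'$; the cocycle condition holds because it does on the generic
fibre. By lemma~\ref{descent}(1), $\tilde X'$ descends to an algebraic space
$\tilde X$ containing $X$, with the required properties.

The space $\Hom_{R'}(Z,X_{R'})$ is open in $\Hom_{R'}(Z,\tilde X')$, and the
two have the same generic fibre. So $S$ is also a neighbourhood of $y_Z$ in
the scheme $S_Z$ formed with $\tilde X'$. By~\ref{regularise}(2)
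and~\ref{translate}(2), the schematic closure of $G_{K'}$ in
$\Aut_{R'}(\tilde X')$ is a flat separated scheme of finite type containing
$S$. Lemma~\ref{descent}(2) gives the group scheme $\cG$. The special fibre
of $S$ is irreducible and contains the unit, so~\ref{regularise}(3) gives
$\tilde X_k=\cG_k^0\cdot X_k$.

\step{Third step: proof of {\rm (ii)}}
Let $D=\tilde X_k\setminus X_k$. The points $g\in\cG_k$ that do not map $D$
into $D$ form an open set, namely the projection of an open subset of
$\cG_k\times_kD$. So the set $H$ of points $g$ with $gD=D$ is closed. Its
geometric points form a subgroup. The stabiliser $\cG_H$ of $X$ in $\cG$ is
the functor displayed in the theorem.

The open subscheme $X$ is universally schematically dense in $\tilde X$
(\cite{EGA}~IV.11.10.10). So $\cG_H$ is a subsheaf of $\Aut_R(X)$. By the
first step with $\tau_1=\tau_2$ and descent, it contains all the $E(T)$.
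Hence $F\subset\cG_H$.

Conversely, let $g\in\cG_H(T)$. That $g$ lies in $F$ can be checked fppf
locally on $T$, and only near $T_k$. After a finite flat extension of
discrete valuation rings with the same uniformizer, we may assume that
$(\cG_k)_\red$ and $H_\red$ are smooth. We may then assume that
$T=\Spec(B)$ maps to an affine open $\Spec(A)\subset\cG$ in whose special
fibre $H$ is the zero set of $r=d-\dim H$ functions $f_1,\dots,f_r\in A$.
The $f_i$ are nilpotent in $B/\pi B$. So for some $n$, the map $A\to B$
factors through
$$
A'=A[u_1,\dots,u_r]/(f_1^n-\pi u_1,\dots,f_r^n-\pi u_r).
$$
A group scheme of finite type over a field is Cohen--Macaulay. Hence the
$f_i^n$ form a regular sequence on $\cG_k$ at the points of $H$, and $A'$ is
flat over $R$ (\cite{EGA}~IV.11.3.8). The morphism $\Spec(A')\to\cG$
stabilises $X$, so it belongs to $E(A')$. Thus $g\in F(T)$.

\step{Fourth step: proof of {\rm (iii)}}
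Suppose that $F$ is a scheme, and let $V$ be an affine neighbourhood of the
unit in $F_k$. Some power $J^n$ of the ideal of $H$ in $\cG_k$ vanishes on
$V$. By (ii), all infinitesimal neighbourhoods of the unit in $\cG_k$ factor
through $V$. So $J^n$ vanishes in the local ring at the unit, and
$\dim H=d$. If $\dim H=d$, then $H\supset\cG_k^0$, and $\tilde X=X$ by (i).
If $\tilde X=X$, then $F=\cG$. \hfill$\square$
\end{noth}

\subsection{Cases of automatic representability} \label{sub_C}

For morphisms between affine models, the next lemma is familiar from the
theory of N\'eron blow-ups \cite{An}, \cite{WW}.

\begin{lemm} \label{unipotent}
Let a separated model $G$ of finite type act on $X$, the action being
formally faithful. Let $N\subset G_{\bar k}$ be the reduced subgroup of
points acting trivially on $X_{\bar k}$. Then $N^0$ is unipotent.
\end{lemm}

\begin{proo}
We may assume $R$ complete and $k$ algebraically closed. Let $\ell$ be a
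prime invertible in $k$. By the structure theory of algebraic groups, it is
enough to prove that $N(k)$ has no element of order $\ell$. Let
$a_k\in N(k)$ with $a_k^\ell=1$. After a finite extension of $R$, lift it to
$a\in G(R)$. The $\ell$-th power map induces an endomorphism of the
completed local ring of $G$ at the unit of $G_k$. It is surjective, as one
sees on the cotangent space, hence bijective. So there is $b\in G(R)$ with
$b_k=1$ and $b^\ell=a^\ell$.

Both $a$ and $b$ act trivially on $X_k$. Suppose that their actions agree
modulo $\pi^n$, with $n\ge1$. Modulo $\pi^{n+1}$, the element $a^{-1}b$ acts
as $1+\pi^n\delta$ for a derivation $\delta$ of $\cO_{X_k}$, and this
commutes with $a$. Then $a^\ell=b^\ell$ gives $\ell\delta=0$, so $\delta=0$.
By induction the actions agree modulo all $\pi^n$, hence on every
$Z\in\cF(X)$. Formal faithfulness and separatedness give $a=b$, so $a_k=1$.
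\end{proo}

\begin{noth} {\bf Proof of Corollary C.}
(i) By Theorem B it suffices to show that $\tilde X=X$. We may extend $R$ so
that $\tilde X$ is a scheme. If $X_k$ is proper, it is closed and dense in
$\tilde X_k$, and we are done. Suppose that there is a proper morphism
$X\to V$ with $V$ affine. The points of $\tilde X\setminus X$ are not
associated points of $\tilde X_k$, so $\tilde X$ has depth at least $2$
there. Hence $X\to V$ extends to $\tilde X$. Since $\tilde X$ is separated,
the dense open immersion $X\to\tilde X$ is then proper, so it is an
isomorphism.

\no (ii) Here $\dim H=0=d$.

\no (iii) The group $N^0$ of lemma~\ref{unipotent} is normal in
$(G_{\bar k})^0_\red$, so it is trivial. Thus Theorem~A applies. If $G$ is
proper, then $G\to F$ is closed with dense image, hence surjective, and $F$
is proper. \hfill$\square$
\end{noth}

Part (ii) of \cite{Ro}, theorem~A concerns certain affine schemes that need
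not be of finite type. Their rings embed in products of finite free
$R$-modules. For such schemes, the classical construction of models from
lattices removes all assumptions on a model.

\begin{prop}
Let $X=\Spec(A)$, where the $R$-module $A$ embeds in a product of copies of
$R$. Let a group $G_K$ of finite type act faithfully on $X_K$. Then $F$ is
an affine flat group scheme.
\end{prop}

\begin{proo}
The space $A_K$ is the filtering union of its finite-dimensional faithful
subrepresentations $V_K$. The module $V=V_K\cap A$ is finite and free,
because finitely many coordinates are injective on it. The quotient $A/V$ is
flat. Let $G_V$ be the schematic closure of $G_K$ in $\GL(V)$. The limit
$\Phi=\varprojlim G_V$ is affine and flat with generic fibre $G_K$. It acts
on $A=\bigcup V$ by algebra automorphisms. It is a subfunctor of
$\Aut_R(X)$, since each $V\to A$ is universally injective. If $B$ is flat,
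an element of $E(B)$ preserves
$(A\otimes B)\cap(V_K\otimes B)=V\otimes B$, so it lies in $\Phi(B)$. Hence
$\Phi=F$.
\end{proo}

\section{Examples} \label{sec_ex}

\subsection{Effective models that are not schemes}

\begin{exam} \label{ex_line}
Let $X$ be the complement in $\bA^1_R$ of the origin of $\bA^1_k$. It is
smooth, quasi-affine and pure. Let $\bG_{a,K}$ act by translations. The
model $\Spec(R[t/\pi])$ acts on $X$. For $T$ flat, evaluation at the section
$x=1$ shows that $E(T)$ is the set of $t\in\cO(T)$ that are locally
nilpotent modulo $\pi$. The rings $R[t,u]/(t^n-\pi u)$ are flat, so $F(T)$
has the same description for all $T$. Thus $F_k=\hat\bG_a$ is not a scheme.
Theorem~B holds with $\tilde X=\bA^1_R$, $\cG=\bG_{a,R}$ and $H=\{0\}$. By
Theorem~A, no model of finite type acts faithfully on $X$.
\end{exam}

The same construction identifies the models for which representability is
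automatic.

\begin{prop}
Let $G$ be a separated model of finite type. The following conditions are
equivalent.
\begin{trivlist}
\itemn{1} For every formally faithful action of $G$ on a flat separated
scheme of finite type, the effective model is a scheme.
\itemn{2} Every morphism $u:G\to G_1$ to a separated model of finite type,
equal to the identity on $G_K$, has finite kernel on the special fibre.
\end{trivlist}
\end{prop}

\begin{proo}
Assume (2) and apply it to $G\to F\subset\cG$. We find that $G$ acts with
finite kernel, and Theorem~A gives (1).

Conversely, suppose that $u_k$ has infinite kernel. Then $u(G_k)$ is closed
of dimension $<d$. The group $G$ acts on $X=G_1\setminus u(G_k)$ by left
translations. The action is formally faithful, since it is free on $X_K$ and
$X_k\ne\emptyset$. Let $G_2$ be any model of finite type acting on $X$.
After an extension of $R$, choose $x\in X(R)$. Then $G_2$ acts through the
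morphism $G_2\to G_1$, $g\mapsto(gx)x^{-1}$. The image of $G_{2,k}$
preserves $u(G_k)$, so it is contained in $u(G_k)$. Thus $G_2$ acts with
infinite kernel. By Theorem~A and Theorem~B(iii), $F$ is not a scheme.
\end{proo}

\subsection{The finiteness assumptions}

\begin{exam}
Let $X$ be the N\'eron model of $\bG_{m,K}$, which is only locally of finite
type (\cite{BLR}, 10.1/5). It is pure, and $\bG_{m,R}$ acts faithfully on it
by translations. Evaluation at the unit section gives $E(T)=X(T)$, so $F=X$.
Thus in Theorem~A, the group $F$ need not be of finite type if $X$ is not.
\end{exam}

\begin{exam}
Let $R$ have characteristic $p>0$ and let $X=\coprod_{n\ge0}\bA^1_R$. Let
$t\in\bG_{a,R}$ act on the $n$-th copy by translation by $\pi t^{p^n}$. Then
$$
F=\Spec\big(R[\pi t,\pi t^p,\pi t^{p^2},\dots]\big),
$$
since this flat scheme is a subfunctor of $\Aut_R(X)$ and contains all the
$E(T)$. Its ring is not finitely generated: in the subalgebra generated by
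the first $n$ generators, the coefficient of $t^{p^n}$ is always divisible
by $\pi^2$. So $F$ is a scheme which is not locally of finite type.
Theorem~B therefore needs $X$ to be quasi-compact, even if $X$ is pure and a
smooth model acts.
\end{exam}

\begin{exam}
Let $R=\bZ_p$ and let the constant group $\bZ$ act on $\bA^1_R$ by
translations. Then $F$ is the union of the closed subschemes of $\bG_{a,R}$
with equations $\prod_{|i|\le n}(t-i)=0$. Its special fibre is the formal
completion of $\bG_{a,k}$ along ${\mathbb F}_p$, which is not a scheme. So we
cannot allow $G_K$ to be merely locally of finite type. The same restriction
is needed in the arXiv version of \cite{Ro}, theorem~A(ii).
\end{exam}

\end{document}
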